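\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{introcorollary}[theoremletter]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ot}{\otimes}
\newcommand{\pa}{\partial}
\newcommand{\De}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\nn}{\mathbb N}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
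\newcommand{\BB}{\mathbb B}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\inn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\id}{id}

\title{Spectral metric spaces from the free Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the free Laplacian of a tuple with analytic conjugate variables defines a spectral metric space as soon as it has compact resolvent. We deduce that it does so for every free Gibbs law with a convex analytic potential, and that the property is preserved by Lipschitz changes of coordinates. For analytic potentials, this answers questions of Jekel and Landry.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Free probability and non-commutative geometry each equip operator algebras with a differential calculus. The first is built on Voiculescu's free difference quotients \cite{Voi:V}, and the second on commutators with a Dirac operator \cite{Con}. Given a unital spectral triple $(A,\mc H,D)$, Connes measures the distance between two states on $A$ by
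\[
\sup\big\{|\mu(a)-\nu(a)| \mid a\in A,\ \|[D,a]\|\leq 1\big\}.
\]
If this distance metrises the weak$^*$-topology, one obtains a compact quantum metric space in the sense of Rieffel \cite{Rie}, and the triple is called a \emph{spectral metric space}. The condition amounts to an Arzel\`a--Ascoli theorem in the operator norm. It does not follow from the axioms of a spectral triple, see \cite{KN}.

Our subject is the \emph{free Laplacian}
\[
\De=\sum_{j=1}^d\pa_j^*\pa_j
\]
of a selfadjoint tuple $x=(x_1,\dots,x_d)$ generating a tracial von Neumann algebra $(M,\tau)$. For a free semicircular family, $\De$ is the number operator on the full Fock space and plays the role of the word length on a free group. In this case $(C^*(x),L^2(M),\De)$ is a spectral metric space \cite{AHP}. The proof uses the criterion of Ozawa and Rieffel \cite{OR}, which requires a filtration by spectral subspaces and an inequality of Haagerup type \cite{Haa}. Jekel and Landry \cite{JL} recently applied the same criterion to the number operator of a $q$-Gaussian family.

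In the introduction to \cite{JL}, they ask whether the free Laplacian can serve as a Dirac operator for more general tuples, and whether it satisfies rapid decay and ultracontractivity estimates. They single out the free Gibbs laws with convex potentials. Even when such a law is obtained from a semicircular family by free transport \cite{GS:transport}, they leave open whether the spectral metric property survives the change of coordinates, and they construct a quantum metric from couplings instead. The obstacle is that the eigenvectors of $\De$ are no longer explicit, and its spectral subspaces need not form a filtration.

We answer these questions for tuples with \emph{analytic conjugate variables}. This means that the conjugate variables are absolutely convergent power series of radius greater than $\max_j\|x_j\|$. The class contains every solution of the Schwinger--Dyson equation with a polynomial potential, convex or not. Within it, the metric property turns out to be automatic:

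\begin{theoremletter}\label{thm:A}
Let $x$ have analytic conjugate variables. Then $(C^*(x),L^2(M),\De)$ is a spectral metric space if and only if $\De$ has compact resolvent.
\end{theoremletter}

Here the commutator seminorm is taken on its maximal domain. The estimate behind Theorem \ref{thm:A} also gives the Haagerup type inequalities. Let $E_n$ be the spectral projection of $\De$ for the interval $[n,n+1)$.

\begin{theoremletter}\label{thm:B}
Let $x$ have analytic conjugate variables and suppose that $\De$ has compact resolvent. Then $\Dom(\De^2)\subseteq C^*(x)$, and there is a constant $C$ such that
\[
\|E_kaE_l\|\leq C\|a\|_2\qquad\text{and}\qquad\|a\|\leq C(n+1)\|a\|_2
\]
for all $k,l,n\in\nn_0$ and $a\in E_nL^2(M)$. Moreover, $\|e^{-t\De}f\|\leq Ct^{-3/2}\|f\|_2$ for all $f\in L^2(M)$ and $t\in(0,1]$.
\end{theoremletter}

The exponents are optimal already for one semicircular variable. For the number operators of semicircular and $q$-Gaussian families, such estimates are found in the work of Biane \cite{Bia} and Bo\.zejko \cite{Boz}.

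Compactness of the resolvent is a Hilbert space condition, which is much easier to verify than the metric property. This leads to the next two results. The first needs neither uniform convexity nor a smallness assumption; see Definition \ref{def:convex} for the terminology.

\begin{introcorollary}\label{cor:C}
Let $x$ have a free Gibbs law for an analytic potential which is convex at $x$. Then $(C^*(x),L^2(M),\De)$ is a spectral metric space, and the conclusions of Theorem \ref{thm:B} hold.
\end{introcorollary}

\begin{introcorollary}\label{cor:D}
Let $y$ be a finite selfadjoint tuple which admits conjugate variables and whose free Laplacian has compact resolvent. Let $x$ be a selfadjoint tuple of Lipschitz functions of $y$, and assume that $x$ has analytic conjugate variables. Then the free Laplacian of $x$ defines a spectral metric space.
\end{introcorollary}

Some hypothesis is needed in these corollaries, since the resolvent may fail to be compact for a critical quartic potential (Remark \ref{rem:critical}). We do not treat conjugate variables which are only smooth or Lipschitz.

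Let us describe the proof. Think of $\De$ as the energy of a word, and of $\pa$ as cutting the word in two in all possible ways. In Section \ref{sec:cuts} we use the coassociativity of $\pa$ to show that the cuts have bounded density along the energy axis, and that a word of high energy has many cuts near its right end. In Section \ref{sec:poincare} these cuts are used to build a quantum Markov semigroup which erases words from the right at a positive speed. It replaces the walk towards the root of the Fock space, and yields a Poincar\'e inequality in the operator norm. In Section \ref{sec:proofs} we apply this inequality to time averages of $e^{it\De}ae^{-it\De}$. The final step, splitting $a$ into a part near the diagonal and a remainder controlled by $[\De,a]$, follows \cite{OR}.

\medskip
\paragraph{\textbf{Notation.}}
Inner products are conjugate linear in the first variable. We abbreviate $L^2(M,\tau)$ to $L^2$ and view $M$ both as a subspace of $L^2$ and as acting on it from the left. For elements of $M$, the symbols $\|\cdot\|$ and $\|\cdot\|_2$ denote the operator norm and the $L^2$-norm. The vector $1\in L^2$ is written $\Om$, the projection onto $\cc\Om$ is $P_\Om$, and $P:=1-P_\Om$. For $t\in\rr$ we put $\inn t:=1+|t|$. The symbol $\lesssim$ denotes an inequality up to a constant which is independent of the indices and vectors involved.

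\section{Preliminaries}

\subsection{Spectral metric spaces}
Let $A\subseteq\BB(\mc H)$ be a unital $C^*$-algebra and let $D$ be a selfadjoint operator on $\mc H$. If $a\in A$ preserves $\Dom(D)$ and $[D,a]$ is bounded, we put $L_D(a):=\|[D,a]\|$. Otherwise we put $L_D(a):=\infty$. We call $(A,\mc H,D)$ a \emph{spectral triple} if $D$ has compact resolvent and $L_D$ is finite on a dense subset of $A$. We shall use Rieffel's criterion in the following form.

\begin{theorem}[{\cite[Theorem 1.8]{Rie}, \cite[Proposition 1.3]{OR}}]\label{thm:rieffel}
Let $(A,\mc H,D)$ be a spectral triple and let $\tau$ be a state on $A$. The triple is a spectral metric space if and only if $\{a\in A\mid\tau(a)=0,\ L_D(a)\leq1\}$ is totally bounded in norm.
\end{theorem}

\subsection{The free Laplacian}
Let $\mc P$ be the algebra of non-commutative polynomials in $d$ selfadjoint variables. The free difference quotients are given on words by $\pa_jw=\sum_{w=ux_jv}u\ot v$. Vectors $\xi_1,\dots,\xi_d\in L^2$ are \emph{conjugate variables} for $x$ if
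\[
\tau(\xi_jp(x))=(\tau\ot\tau)\big((\pa_jp)(x)\big),\qquad p\in\mc P.
\]
When they exist, $x$ satisfies no polynomial relation \cite{MSW}, and we identify $\mc P$ with its image in $M$. Put $r:=\max_j\|x_j\|>0$. Let $\mc A_s$ be the Banach algebra of formal series $\sum_wc_ww$ with finite norm $\|\sum_wc_ww\|_{(s)}:=\sum_w|c_w|s^{|w|}$.

\begin{dfn}\label{def:convex}
The tuple $x$ has \emph{analytic conjugate variables} if each $\xi_j$ is the value at $x$ of a series $\sum_wc_{j,w}w\in\mc A_s$ for some $s>r$.

An \emph{analytic potential} is a selfadjoint $V\in\mc A_s$ with $s>r$. The tuple $x$ has a \emph{free Gibbs law} for $V$ if $\xi_j=D_jV(x)$, where $D_jw=\sum_{w=ux_jv}vu$ is the cyclic derivative. The potential is \emph{convex at $x$} if the function $y\mapsto\tau(V(y))$, on selfadjoint $d$-tuples in the free product $M*L(\mathbb Z)$, has non-negative second derivative at $x$.
\end{dfn}

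For example, suppose that $V$ is a polynomial and that $\operatorname{Tr}V$ is convex on $d$-tuples of Hermitian matrices of every size. Then $V$ is convex at every $x$ whose law is a limit of matrix laws, because $M*L(\mathbb Z)$ is then Connes embeddable. We refer to \cite{GS:diffusions} for the construction of free Gibbs laws from convex matrix models.

\emph{From now on, $x$ has analytic conjugate variables.} Put $R_j:=(\id\ot\tau)\pa_j$ and $R_j':=(\tau\ot\id)\pa_j$. By \cite[Section 4]{Voi:V}, each $\pa_j$ is closable and
\begin{equation}\label{eq:adjoint}
\pa_j^*(p\ot q)=p\xi_jq-R_j(p)q-pR_j'(q),\qquad p,q\in\mc P.
\end{equation}
We let $\pa$ be the closure of $(\pa_1,\dots,\pa_d)$, with values in $\mc H_1:=L^2\ot\cc^d\ot L^2$, and define $\De:=\pa^*\pa$. The factor $\cc^d$ is usually suppressed. The involution $f\mapsto f^*$ commutes with $\De$, and $\pa$ intertwines it with $p\ot q\mapsto q^*\ot p^*$. We call this the \emph{symmetry} between left and right.

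\begin{lemma}\label{lem:core}
The space $\mc P$ is a core for $\De^k$ for every $k\in\nn$.
\end{lemma}
\begin{proof}
Choose $r<s_0<s_1$ with $\xi_j\in\mc A_{s_1}$. For a word $u$ and $s\in[s_0,s_1]$, the norms $\|R_ju\|_{(s)}$ and $\|R_j'u\|_{(s)}$ are at most $s^{|u|}/(s-r)$. Thus \eqref{eq:adjoint} expresses $\De w$ as a series with $\|\De w\|_{(s)}\lesssim|w|s^{|w|}$. For $s_0\leq s<s'\leq s_1$ we obtain an operator $\mc A_{s'}\to\mc A_s$ of norm at most $C/(s'-s)$. After evaluation at $x$ it agrees with $\De$, since $\De$ is closed.

Let $s=(s_0+s_1)/2$, and let $\mc D_k$ be the closure of $\mc P$ in $\Dom(\De^k)$ for the norm $\|(1+\De)^k\cdot\|_2$. Dividing $[s_0,s]$ into $k$ intervals shows that $\mc D_k$ contains the image of $\mc A_s$. Dividing $[s,s_1]$ into $n$ intervals gives $\|\De^np\|_{(s)}\leq(C'n)^n\|p\|_{(s_1)}$. Hence there is a $t_0>0$ such that the exponential series for $e^{it\De}p$ converges in $\mc A_s$ for all $p\in\mc P$ and $|t|<t_0$. It follows that $\mc D_k$ is invariant under all $e^{it\De}$, and therefore under $(1+\De)^{-2k}$. A vector orthogonal to $\mc D_k$ in $\Dom(\De^k)$ is then orthogonal to $\mc P$ in $L^2$, so it vanishes.
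\end{proof}

On $\mc H_1$ we consider $\De_1:=\De\ot1$, $\De_2:=1\ot\De$ and the form domain $\mc D:=\Dom((\De_1+\De_2)^{1/2})$. Polynomial tensors are dense in $\mc D$, and $\pa\ot1$ and $1\ot\pa$ map $\mc D$ continuously to $L^2\ot\cc^d\ot L^2\ot\cc^d\ot L^2$. The \emph{Hessian} is the bounded operator $H=(H_{ij})$ on $\mc H_1$ given by
\begin{equation}\label{eq:H}
H_{ij}(p\ot q):=\sum_{u,v}c_{j,ux_iv}\;pu\ot vq .
\end{equation}
Put $h:=\|H\|$. The next identities go back to Voiculescu \cite{Voi:V,Voi:coalg} and Dabrowski \cite{Dab:SPDE}. We include the proof to fix the domains.

\begin{lemma}\label{lem:bochner}
The operator $H$ is selfadjoint, and the following statements hold.
\begin{enumerate}
\item[(i)] Every $\eta\in\mc D$ lies in $\Dom(\pa^*)$, and
$\|\pa^*\eta\|_2^2=\inn{\eta,H\eta}+2\re\inn{(1\ot\pa)\eta,(\pa\ot1)\eta}$.
\item[(ii)] If $f\in\Dom(\De)$, then $\pa f\in\mc D$, $(\pa\ot1)\pa f=(1\ot\pa)\pa f$, and
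\[
2\|\De_2^{1/2}\pa f\|^2\leq\|\De f\|_2^2+h\inn{f,\De f}.
\]
\item[(iii)] If $f\in\Dom(\De^2)$, then $\pa f\in\Dom(\De_1+\De_2)$ and $\pa\De f=(\De_1+\De_2+H)\pa f$.
\end{enumerate}
\end{lemma}
\begin{proof}
The coassociativity relation $(\pa\ot1)\pa=(1\ot\pa)\pa$ is immediate on words. It gives $\pa_iR_j=(1\ot R_j)\pa_i$ and $\pa_iR_j'=(R_j'\ot1)\pa_i$. Applying $\pa_i$ to \eqref{eq:adjoint}, we therefore find
\[
\pa\pa^*=H+(1\ot\pa^*)(\pa\ot1)+(\pa^*\ot1)(1\ot\pa)
\]
on polynomial tensors. This shows that $H=H^*$, and (i) follows by closure. Evaluating the same identity on $\pa f$ gives (iii) for $f\in\mc P$, while (i) with $\eta=\pa f$ gives (ii) for $f\in\mc P$. Both statements extend by Lemma \ref{lem:core}.
\end{proof}

\subsection{Annihilation operators}
Lemma \ref{lem:bochner}(i), applied to $p\ot1$, shows that $R_j$ is bounded on $L^2$; compare \cite{Dab:Gamma,Dab:SPDE}. Writing $\rho(b)f:=fb$ for $b\in M$, we have $R_j^*=\rho(\xi_j)-R_j$. For $e\in L^2$, define $R_{j,e}:=(1\ot\inn{e,\cdot})\pa_j$ on $\Dom(\pa)$. The Leibniz rule gives
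\begin{equation}\label{eq:Rp}
R_{j,p}=R_j\rho(p^*)-\rho(R_j(p^*)),\qquad p\in\mc P,
\end{equation}
so these operators are bounded as well. Applying $\id\ot\tau$ to the telescoping sum $w\ot1-1\ot w=\sum_j\sum_{w=ux_jv}(ux_j\ot v-u\ot x_jv)$ yields
\begin{equation}\label{eq:telescope}
P=\sum_{j=1}^d\big(\rho(x_j)R_j-R_{j,x_j}\big).
\end{equation}
This identity underlies Voiculescu's free Poincar\'e inequality, see \cite{Dab:Gamma}. It shows that $\ker\De=\cc\Om$.

Put $\alpha_t(T):=e^{it\De}Te^{-it\De}$, and call $T\in\BB(L^2)$ \emph{smooth} if $t\mapsto\alpha_t(T)$ is infinitely differentiable in norm. Since $(|k-l|-1)\|E_kTE_l\|\leq\|E_k[\De,T]E_l\|$, a smooth operator satisfies
\begin{equation}\label{eq:decay}
\|E_kTE_l\|\lesssim\inn{k-l}^{-\gamma}\qquad\text{for every }\gamma\in\nn .
\end{equation}
The constant is controlled by the norms of the derivatives of order at most $\gamma$.

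Let $z_1,\dots,z_{3d}$ be the operators $\rho(x_j)$, $R_j$ and $R_j^*$. We call a series $\sum_wc_ww(z)$ \emph{admissible} if each of its words contains at most one letter of the form $R_j$ or $R_j^*$, and $\sum_w|c_w|\inn{|w|}^\gamma r^{|w|}<\infty$ for every $\gamma$.

\begin{lemma}\label{lem:smooth}
Each $z_i$ is smooth, and $[\De,z_i]$ is an admissible series in $z$. The elements of $\mc P$ are smooth. With $E_{kl}:=E_k\ot E_l$, we have for every $\gamma\in\nn$ that
\begin{equation}\label{eq:Hdecay}
\|E_{kl}HE_{k'l'}\|\lesssim\inn{k-k'}^{-\gamma}\inn{l-l'}^{-\gamma},\qquad\|(1\ot E_l)H(1\ot E_{l'})\|\lesssim\inn{l-l'}^{-\gamma}.
\end{equation}
\end{lemma}
\begin{proof}
On $\mc P$, formula \eqref{eq:adjoint} and Lemma \ref{lem:bochner}(iii) give
\[
[\De,\rho(x_j)]=R_j^*-R_j,\qquad[\De,R_i]=-\sum_j\sum_{u,v}c_{j,ux_iv}\,\rho(u)R_{j,v^*}.
\]
By \eqref{eq:Rp} and the bound $|\tau(w)|\leq r^{|w|}$, the last series is admissible. Since $\mc P$ is a core, $\rho(x_j)$ and $R_j$ preserve $\Dom(\De)$ and the formulae hold there. Taking adjoints gives the formula for $R_j^*$. In particular, $t\mapsto\alpha_t(z_i)$ is norm continuous.

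Suppose that all these maps are of class $C^\gamma$. For a word $w$ in an admissible series, the derivatives of $\alpha_t(w(z))$ of order at most $\gamma$ have norm $\lesssim\inn{|w|}^\gamma r^{|w|}$. Hence $t\mapsto\alpha_t([\De,z_i])$ is of class $C^\gamma$, and $t\mapsto\alpha_t(z_i)$ is of class $C^{\gamma+1}$. Thus each $z_i$ is smooth, and so is each $x_j$ by symmetry. The same bounds, applied to \eqref{eq:H}, show that $H$ is smooth for the action of $\rr^2$ generated by $(\De_1,\De_2)$. Now \eqref{eq:Hdecay} follows in the same way as \eqref{eq:decay}.
\end{proof}

\section{The difference quotient spreads the energy}\label{sec:cuts}
\emph{In this section and the next, $\De$ has compact resolvent.} Let $\mc E$ be the linear span of its eigenvectors. For an interval $I$, let $E_I$ be the corresponding spectral projection and put
\[
Q_I:=(1\ot E_I)\pa .
\]
We write $Q_l$ when $I=[l,l+1)$, and $E_{<m}$ and $Q_{<m}$ when $I=[0,m)$. By Lemma \ref{lem:bochner}(ii),
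\begin{equation}\label{eq:coass}
(\pa\ot1)Q_If=(1\ot Q_I)\pa f,\qquad f\in\Dom(\De).
\end{equation}
Our first goal is to estimate the numbers
\[
\nu(k,l,n):=\|E_{kl}\pa E_n\| .
\]
For a semicircular family they equal $1$ if $k+l+1=n$, and vanish otherwise. In general, the only evident bound is $\nu(k,l,n)\leq\inn n^{1/2}$.

\begin{lemma}\label{lem:conservation}
Let $\omega(k,n)$ be one of the functions $\inn n^{1/2}$, $\inn k^{1/2}$ and $1$. If $\nu(k,l,n)\lesssim\omega(k,n)$, then $\nu(k,l,n)\lesssim\omega(k,n)\inn{k+l-n}^{-\gamma}$ for every $\gamma\in\nn$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:bochner}(iii), the operator $Z=E_{kl}\pa E_n$ satisfies $(\De_1+\De_2)Z-Z\De=-E_{kl}H\pa E_n$. Consequently,
\[
(|k+l-n|-2)\,\nu(k,l,n)\leq\sum_{k',l'}\|E_{kl}HE_{k'l'}\|\,\nu(k',l',n).
\]
Suppose the claim holds with exponent $\gamma\geq0$. By \eqref{eq:Hdecay} and the inequality $\inn{s+t}\leq\inn s\inn t$, the right hand side is $\lesssim\omega(k,n)\inn{k+l-n}^{-\gamma}$. This gives the claim with exponent $\gamma+1$.
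\end{proof}

\begin{prop}\label{prop:upper}
The operators $Q_l$ are bounded, and $\sup_l\|Q_l\|<\infty$. For every $\gamma\in\nn$ we have
\begin{equation}\label{eq:nu}
\nu(k,l,n)\lesssim\inn{k+l-n}^{-\gamma}.
\end{equation}
\end{prop}
\begin{proof}
Fix a unit vector $f\in\mc E$. For a bounded interval $I$, put $\eta:=Q_If\in\mc D$ and $\Theta_I:=(Q_IE_I)^*Q_I$. Then $\|\eta\|^2=\inn{\pa^*\eta,f}\leq\|\pa^*\eta\|_2$, and \eqref{eq:coass} gives
\[
\inn{(1\ot\pa)\eta,(\pa\ot1)\eta}=\inn{(1\ot\pa E_I)\eta,(1\ot Q_I)\pa f}=\inn{\eta,(1\ot\Theta_I)\pa f}.
\]
Lemma \ref{lem:bochner}(i) therefore implies
\begin{equation}\label{eq:cubic}
\|Q_If\|^3\leq h\|Q_If\|+2\|(1\ot\Theta_I)\pa f\| .
\end{equation}
We use this inequality twice.

First let $I=[0,m)$ with $m\in\nn$, and put $\mu:=\sup_mm^{-1/2}\|Q_{<m}f\|$. This number is finite, being at most $\|\pa f\|$. Since $\|\pa E_{<m}\|\leq m^{1/2}$, we have $\|\Theta_IE_{<2m}\|\leq2m$. For $n\geq2m$, Lemma \ref{lem:conservation} with $\omega=\inn n^{1/2}$ gives
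\[
\|\Theta_IE_n\|\leq\sum_{n'<m}\sum_{l<m}\sum_k\nu(k,l,n')\nu(k,l,n)\lesssim n\cdot m^2\cdot n^{-5}\leq n^{-2}.
\]
Hence
\[
\|(1\ot\Theta_I)\pa f\|\lesssim m\|Q_{<2m}f\|+\sum_{n\geq2m}n^{-2}\|Q_nf\|\lesssim\mu m^{3/2}.
\]
Dividing \eqref{eq:cubic} by $m^{3/2}$ and taking the supremum, we get $\mu^3\lesssim\mu$. Thus $\mu$ is bounded independently of $f$. This shows that $\nu(k,l,n)\lesssim\inn l^{1/2}$, and by symmetry that $\nu(k,l,n)\lesssim\inn k^{1/2}$.

Next let $I=[l,l+1)$. Lemma \ref{lem:conservation} now applies with $\omega=\inn k^{1/2}$, so
\[
\|\Theta_IE_n\|\leq\sum_k\nu(k,l,l)\nu(k,l,n)\lesssim\sum_k\inn k^{-2}\inn{k+l-n}^{-2}\lesssim\inn{l-n}^{-2}.
\]
For $\mu':=\sup_l\|Q_lf\|<\infty$, inequality \eqref{eq:cubic} thus gives $(\mu')^3\lesssim\mu'$. This proves the first claim, and \eqref{eq:nu} follows from Lemma \ref{lem:conservation} with $\omega=1$.
\end{proof}

We may now form the bounded positive operators $Y_m:=Q_{<m}^*Q_{<m}$. For $f\in\Dom(\De)$ put
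\begin{equation}\label{eq:q}
\begin{split}
q_m(f)&:=\|\De_1^{1/2}Q_{<m}f\|^2-\re\inn{Q_{<m}f,Q_{<m}\De f}\\
&\phantom{:}=\inn{\pa f,(1\ot Y_m)\pa f}-\re\inn{Y_mf,\De f},
\end{split}
\end{equation}
where the second equality follows from \eqref{eq:coass}. The first expression measures the change of energy when a piece of energy less than $m$ is removed from the right end of $f$.

\begin{lemma}\label{lem:q}
There is a constant $C_0$ such that $q_m(f)\leq-\inn{f,Y_mf}+C_0\|f\|_2^2$ for all $m\in\nn$ and $f\in\Dom(\De)$.
\end{lemma}
\begin{proof}
By continuity, we may assume that $f\in\mc E$ is a unit vector. With $\eta:=Q_{<m}f$, Lemma \ref{lem:bochner}(iii) gives
\[
q_m(f)+\|\eta\|^2=\inn{\eta,(1-\De_2-H)\eta}-\re\inn{\eta,H(\pa f-\eta)}.
\]
The first term is at most $(h+1)\sum_{l\leq h+1}\|Q_l\|^2$. By \eqref{eq:Hdecay} and Proposition \ref{prop:upper}, the modulus of the second is $\lesssim\sum_{l<m\leq l'}\inn{l-l'}^{-3}\lesssim1$.
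\end{proof}

The following lower bound complements Proposition \ref{prop:upper}. It is proved by a maximum principle.

\begin{prop}\label{prop:lower}
For every $\kappa\in\nn$ there is an $m\in\nn$ such that $Y_m+2\kappa E_{<2\kappa}\geq\kappa-1$.
\end{prop}
\begin{proof}
Let $m>4\max\{\kappa,h\}$ be even and let $\ep\in(0,1]$. Constants in this proof may depend on $\kappa$, but not on $m$ or $\ep$. The selfadjoint operator
\[
Z:=Y_m+2\kappa E_{<2\kappa}-\kappa m(\De+m)^{-1}+\ep\De
\]
is bounded below and has compact resolvent. Let $\lambda$ be its least eigenvalue, and let $f\in\Dom(\De)$ be a corresponding unit eigenvector. It suffices to prove that $\lambda\geq\kappa-O(1/m)$, since we can then fix a large $m$ and let $\ep\to0$.

We first show that $f$ has little mass at high energies. Write
\[
\mc G(T):=\inn{\pa f,(1\ot T)\pa f}-\re\inn{Tf,\De f},
\]
where the first term is read as a quadratic form if $T$ is unbounded. As $Z\geq\lambda$ and $Zf=\lambda f$, we have $\mc G(Z)\geq0$. By \eqref{eq:q}, Lemma \ref{lem:q} and Lemma \ref{lem:bochner}(ii),
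\[
\mc G(Y_m)\leq C_0,\qquad\mc G(E_{<2\kappa})\leq\|Y_{2\kappa}\|,\qquad\mc G(\De)\leq\tfrac12\big(h\inn{f,\De f}-\|\De f\|_2^2\big)\leq h^2/8 .
\]
It follows that $\mc G((\De+m)^{-1})\leq O(1/m)$. To bound this quantity from below, put $g:=2(\De+h+2m)^{-1}f$. Lemma \ref{lem:bochner}(ii) gives $\|(\De_2+m)^{1/2}\pa g\|^2\leq\inn{\De f,g}$, and therefore
\[
\inn{\pa f,(\De_2+m)^{-1}\pa f}\geq2\re\inn{\pa f,\pa g}-\|(\De_2+m)^{1/2}\pa g\|^2\geq\inn{\De f,g}.
\]
Thus $\mc G((\De+m)^{-1})\geq\inn{f,\chi(\De)f}$, where
\[
\chi(t):=\frac{2t}{t+h+2m}-\frac t{t+m}=\frac{t(t-h)}{(t+h+2m)(t+m)}.
\]
We have $\chi\geq-h^2/m^2$ on $[0,\infty)$ and $\chi\geq1/33$ on $[m/2,\infty)$. Decompose $f=f_0+f_1+f_2$ according to the spectral intervals $[0,2\kappa)$, $[2\kappa,m/2)$ and $[m/2,\infty)$. The above estimates show that $\|f_2\|_2^2=O(1/m)$.

Now put $g_1:=2\kappa\De^{-1}f_1$. Then $\|g_1\|_2\leq1$ and $\inn{g_1,Y_mg_1}\leq\inn{g_1,\De g_1}\leq2\kappa\|f_1\|_2^2$. By Proposition \ref{prop:upper},
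\[
|\inn{f,\De g_1}-\inn{f,Y_mg_1}|\leq\sum_{l\geq m}\|Q_lf\|\|Q_lg_1\|\lesssim\sum_{l\geq m}\sum_{n<m/2}\sum_k\inn{k+l-n}^{-4}\lesssim\frac1m .
\]
Since $\inn{f,\De g_1}=2\kappa\|f_1\|_2^2$ and $Y_m\geq0$, we obtain
\[
\inn{f,Y_mf}\geq2\re\inn{f,Y_mg_1}-\inn{g_1,Y_mg_1}\geq2\kappa\|f_1\|_2^2-O(1/m).
\]
Altogether,
\[
\lambda=\inn{f,Zf}\geq2\kappa\big(\|f_0\|_2^2+\|f_1\|_2^2\big)-\kappa-O(1/m)=\kappa-O(1/m).\qedhere
\]
\end{proof}

\section{The annihilation operators control the norm}\label{sec:poincare}
We now use the cuts to construct a quantum Markov semigroup on $\BB(L^2)$, and estimate its Green operator by the Foster--Lyapunov method from the theory of Markov chains. For a bounded operator $v$ with bounded commutator $[\De,v]$, put $D(v):=\re(v^*[\De,v])$, so that
\[
\inn{f,D(v)f}=\|\De^{1/2}vf\|_2^2-\re\inn{vf,v\De f},\qquad f\in\Dom(\De).
\]

\begin{lemma}\label{lem:drift}
There are finitely many elements $v_i$ of the $*$-algebra generated by $z_1,\dots,z_{3d}$ and $P_\Om$ such that $v_i\Om=0$ and $\sum_iD(v_i)\leq-2P$.
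\end{lemma}
\begin{proof}
For $e\in\Dom(\De^2)$, estimate \eqref{eq:nu} gives $\|E_kR_{j,e}E_n\|\lesssim\sum_l\inn{k+l-n}^{-3}\|E_le\|_2$. By the Schur test,
\begin{equation}\label{eq:Re}
\|R_{j,e}\|+\|[\De,R_{j,e}]\|\lesssim\sum_l\inn l\|E_le\|_2\lesssim\|(1+\De)^2e\|_2 .
\end{equation}
The same bound holds for the rank one operator $S_e:=\inn{e,\cdot}\Om$.

Choose an integer $\kappa\geq C_0+4$, let $m$ be given by Proposition \ref{prop:lower}, and fix an orthonormal basis of eigenvectors $e$ with eigenvalues $\lambda_e$. Consider the finite family consisting of
\[
R_{j,e}\quad(1\leq j\leq d,\ \lambda_e<m)\qquad\text{and}\qquad(2\kappa/\lambda_e)^{1/2}S_e\quad(0<\lambda_e<2\kappa).
\]
The sum of $D(v)$ over the first group has quadratic form $q_m$. By Lemma \ref{lem:q} and Proposition \ref{prop:lower}, it is at most $-3+2\kappa E_{<2\kappa}$. The sum over the second group is $-2\kappa PE_{<2\kappa}$. Every $v$ in the family annihilates $\Om$, so $D(v)=PD(v)P$. The total sum is therefore at most $-3P$.

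By Lemma \ref{lem:core} and \eqref{eq:Re}, we can replace each $e$ by a polynomial, of trace zero in the second group, while changing the sum by less than $1$ in norm. The new operators still annihilate $\Om$. They lie in the required algebra by \eqref{eq:Rp} and the identity $S_p=P_\Om\rho(p^*)$.
\end{proof}

The operators $v_i$ are smooth by Lemma \ref{lem:smooth}. The bounded map
\[
\mc L(T):=\frac12\sum_i\big(v_i^*[T,v_i]+[v_i^*,T]v_i\big),\qquad T\in\BB(L^2),
\]
generates a semigroup $\Phi_t:=e^{t\mc L}$ of normal unital completely positive maps \cite{Lin}. Note that $\mc L(T)=P\mc L(T)P$ whenever $T=PTP$.

\begin{lemma}\label{lem:green}
There is a constant $C$ such that, for all $n\in\nn_0$ and $f\in\mc E$,
\[
\int_0^\infty\inn{f,\Phi_t(PE_n)f}\,dt\leq C\|f\|_2^2\qquad\text{and}\qquad\int_0^\infty\inn{f,\Phi_t(P)f}\,dt<\infty .
\]
\end{lemma}
\begin{proof}
Put $N:=\ep\lfloor\De/\ep\rfloor$, where $1/\ep\in\nn$ is so large that
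\[
\mc L(N):=\sum_iD(v_i)-\mc L(\De-N)\leq-P .
\]
Let $\Pi_y$, $y\in\ep\nn_0$, be the spectral projections of $N$. By \eqref{eq:decay}, $\|\Pi_yv_i\Pi_{y'}\|\lesssim\inn{y-y'}^{-\gamma}$ for every $\gamma$. For $n\in\nn_0$ and $\beta\geq1$, define
\[
F(y):=\big(1+(y-n)^2/\beta^2\big)^{-1/2},\qquad G(y):=\int_0^yF(t)^2\,dt .
\]
Then $0\leq G(y)\leq\min\{y,\pi\beta\}$ for $y\geq0$. Since $1/F$ is $\beta^{-1}$-Lipschitz and $F\leq1$, we also have $|F(t)/F(y)-1|\leq|t-y|/\beta$. Now
\[
\Pi_y\mc L(G(N))\Pi_{y'}=\sum_i\sum_{u\in\ep\nn_0}\Big(G(u)-\frac{G(y)+G(y')}2\Big)\Pi_yv_i^*\Pi_uv_i\Pi_{y'} .
\]
With $\varrho:=|u-y|+|u-y'|$, the coefficient in this sum differs from $F(y)F(y')\big(u-\frac{y+y'}2\big)$ by at most
\[
F(y)F(y')\,\varrho\big((1+\varrho/\beta)^2-1\big)\leq\beta^{-1}F(y)F(y')\inn\varrho^3 .
\]
By the Schur test, $\mc L(G(N))=F(N)(\mc L(N)+W)F(N)$ with $\|W\|\lesssim1/\beta$, uniformly in $n$. Compressing by $P$, we find a $\beta_0\geq1$ such that
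\[
\mc L(G(N))\leq-\tfrac12PF(N)^2\qquad\text{for all }n\in\nn_0\text{ and }\beta\geq\beta_0 .
\]
We apply $\Phi_t$ and integrate. Since $\Phi_t(G(N))\geq0$, this gives
\[
\int_0^\infty\inn{f,\Phi_t(PF(N)^2)f}\,dt\leq2\inn{f,G(N)f}.
\]
As $F(N)^2\geq\frac12E_n$, the choice $\beta=\beta_0$ proves the first claim with $C=4\pi\beta_0$. For the second, take $n=0$ and let $\beta\to\infty$. Then $F(N)^2$ increases to $1$, while $G(N)\leq\De$.
\end{proof}

For $T\in\BB(L^2)$, put
\[
\|T\|_\flat:=\sum_{k,l\geq0}\|E_kTE_l\|\in[0,\infty].
\]
By \eqref{eq:decay}, multiplication on either side by a smooth operator is bounded for $\|\cdot\|_\flat$. The bound is controlled by the derivatives of order at most two.

\begin{prop}\label{prop:poincare}
For every $T\in\BB(L^2)$,
\[
\|T\|\lesssim\|TP_\Om\|_\flat+\|P_\Om T\|_\flat+\sum_{i=1}^{3d}\|[z_i,T]\|_\flat .
\]
\end{prop}
\begin{proof}
Denote the right hand side by $\Lambda$ and assume that it is finite. Put $T_0:=PTP$, so that $\|T-T_0\|\leq\|T-T_0\|_\flat\leq\Lambda$. Each $v_i$ and $v_i^*$ is a polynomial in the smooth operators $z_1,\dots,z_{3d},P_\Om$. The Leibniz rule therefore shows that $S:=\mc L(T_0)$ satisfies $\|S\|_\flat\lesssim\Lambda$. Moreover, $S=PSP$.

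Let $f,g\in\mc E$ be unit vectors. By Stinespring's theorem and the Cauchy--Schwarz inequality,
\[
|\inn{f,\Phi_t(S)g}|\leq\sum_{k,l}\|E_kSE_l\|\inn{f,\Phi_t(PE_k)f}^{1/2}\inn{g,\Phi_t(PE_l)g}^{1/2}.
\]
Integrating and using Lemma \ref{lem:green}, we obtain $|\inn{f,(T_0-\Phi_t(T_0))g}|\lesssim\Lambda$, uniformly in $t$. Finally, $|\inn{f,\Phi_t(T_0)g}|\leq\|T\|\inn{g,\Phi_t(P)g}^{1/2}$. By Lemma \ref{lem:green}, this tends to zero along a sequence $t\to\infty$. Hence $\|T_0\|\lesssim\Lambda$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}
For $a\in M$, $\varphi\in C_c^\infty(\rr)$ and $\theta\in\rr$, we define the strongly convergent integral
\[
B_{\varphi,\theta}(a):=\int_\rr\varphi(t)e^{-it\theta}\alpha_t(a)\,dt\in\BB(L^2).
\]
It is the part of $a$ which changes the energy by approximately $\theta$. The point of the next result is that this part obeys a better estimate than $a$ itself, by one full power of $\De$.

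\begin{prop}\label{prop:band}
Suppose that $\De$ has compact resolvent. Then $\Dom(\De^2)\subseteq C^*(x)$. There are constants $C$ and $C_\varphi$ such that, for all $a\in\Dom(\De^2)$ and $\theta\in\rr$,
\[
\|a\|\leq C\sum_n\inn n\|E_na\|_2\qquad\text{and}\qquad\|B_{\varphi,\theta}(a)\|\leq C_\varphi\sum_n\|E_na\|_2 .
\]
\end{prop}
\begin{proof}
Both sums are $\lesssim\|(1+\De)^2a\|_2$. By Lemma \ref{lem:core}, all the claims follow once the inequalities are proved for $a\in\mc P$.

For such an $a$ we have $[\rho(x_j),a]=0$ and $[R_j^*,a]=-[R_j,a]$. The Leibniz rule shows that $[R_j,a]$ is the Hilbert--Schmidt operator which corresponds to $\pa_ja$ when $p\ot q$ acts as $f\mapsto p\,\tau(qf)$. Hence \eqref{eq:nu} gives
\begin{equation}\label{eq:blocks}
\|E_k[z_i,a]E_l\|\leq\|E_{kl}\pa a\|\lesssim\sum_n\inn{k+l-n}^{-3}\|E_na\|_2 .
\end{equation}
Moreover, $\|aP_\Om\|_\flat=\|P_\Om a\|_\flat=\sum_n\|E_na\|_2$. Since $\sum_{k,l\geq0}\inn{k+l-n}^{-3}\lesssim\inn n$, the first inequality follows from Proposition \ref{prop:poincare}.

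For the second inequality we study the tuple $Z(t):=([z_i,\alpha_t(a)])_{i=1}^{3d}$. Let $\mc X$ be the Banach space of $3d$-tuples of operators with finite norm $\|Z\|_{\mc X}:=\sum_i\|Z_i\|_\flat$. The group $\alpha_t$ is isometric and strongly continuous on $\mc X$, and we write it as $e^{it\delta}$. Applying the Leibniz rule to the admissible series $[\De,z_i]$, we find a linear map $\mc K$ such that
\[
\big([[\De,z_i],T]\big)_i=\mc K\big(([z_i,T])_i\big)\qquad\text{for all }T\in\BB(L^2).
\]
The entries of $\mc K$ are series of maps $S\mapsto w'(z)Sw''(z)$ for words $w',w''$. The bounds on derivatives of words in the proof of Lemma \ref{lem:smooth} show that $\mc K$ and $[\delta,\mc K]$ are bounded, both on $\BB(L^2)^{3d}$ and on $\mc X$.

Since $\alpha_{-t}Z(t)=([\alpha_{-t}(z_i),a])_i$, differentiation in the operator norm gives
\[
\frac d{dt}\,\alpha_{-t}Z(t)=-i\,\alpha_{-t}\mc KZ(t).
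\]
This linear equation has unique solutions in both spaces, and $Z(0)\in\mc X$ by \eqref{eq:blocks}. Thus $Z(t)=U(t)Z(0)$, where $U(t):=e^{it(\delta-\mc K)}$ acts on $\mc X$ with norm at most $e^{|t|\|\mc K\|}$. It follows that
\[
\big([z_i,B_{\varphi,\theta}(a)]\big)_i=U_\varphi Z(0),\qquad\text{where }U_\varphi:=\int_\rr\varphi(t)e^{-it\theta}U(t)\,dt .
\]
The operators $U_\varphi$ are bounded uniformly in $\theta$, and $\mc R:=(\delta-\theta+i)^{-1}$ is a contraction on $\mc X$. Integration by parts gives
\[
U_\varphi=\big(iU_{\varphi'}+U_\varphi(\mc K+i)\big)\mc R .
\]
We substitute this identity, for $\varphi$ and $\varphi'$, into its own right hand side and use $\mc R\mc K=(\mc K-\mc R[\delta,\mc K])\mc R$. The result is that $\|U_\varphi Z(0)\|_{\mc X}\lesssim\|\mc R^2Z(0)\|_{\mc X}$, with a constant which depends on $\varphi$ but not on $\theta$.

On the block $E_k\BB(L^2)E_l$, the operator $\delta-(k-l)$ has norm at most $1$. Hence $\mc R$ has norm $\lesssim\inn{k-l-\theta}^{-1}$ on this block, and \eqref{eq:blocks} yields
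\[
\|U_\varphi Z(0)\|_{\mc X}\lesssim\sum_n\|E_na\|_2\sum_{k,l}\inn{k-l-\theta}^{-2}\inn{k+l-n}^{-3}\lesssim\sum_n\|E_na\|_2 .
\]
Since $\alpha_t(P_\Om)=P_\Om$, both $\|B_{\varphi,\theta}(a)P_\Om\|_\flat$ and $\|P_\Om B_{\varphi,\theta}(a)\|_\flat$ are at most $\|\varphi\|_1\sum_n\|E_na\|_2$. Proposition \ref{prop:poincare} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The inclusion and the bound on $\|a\|$ are contained in Proposition \ref{prop:band}. The same proposition gives, for $t\in(0,1]$,
\[
\|e^{-t\De}f\|\lesssim\Big(\sum_n\inn n^2e^{-2tn}\Big)^{1/2}\|f\|_2\lesssim t^{-3/2}\|f\|_2 .
\]
For the remaining estimate, fix $\varphi\geq0$ with integral $1$ and support in $[-\frac12,\frac12]$, and put $\theta:=k-l$. On $E_k\BB(L^2)E_l$, the map $e^{-it\theta}\alpha_t$ lies within $|t|$ of the identity. Therefore $\|E_k(a-B_{\varphi,\theta}(a))E_l\|\leq\frac12\|E_kaE_l\|$. For $a\in E_nL^2$ we conclude that $\|E_kaE_l\|\leq2\|B_{\varphi,\theta}(a)\|\leq2C_\varphi\|a\|_2$.
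\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
A spectral metric space has compact resolvent by definition. Conversely, suppose that $\De$ has compact resolvent. Since $L_\De$ is finite on $\mc P$ by Lemma \ref{lem:smooth}, we have a spectral triple.

Let $\ep>0$. Choose a smooth $\varphi\geq0$ with integral $1$ and support in $[-\ep,\ep]$, and put $B:=B_{\varphi,0}$. Consider any $a\in C^*(x)$ with $\tau(a)=0$ and $L_\De(a)\leq1$. Since $\|\alpha_t(a)-a\|\leq|t|$, we have $\|a-B(a)\|\leq\ep$. Moreover, $a=a\Om$ lies in $\Dom(\De)$, and $\|\De a\|_2=\|[\De,a]\Om\|_2\leq1$. Hence $\|a\|_2\leq1/\lambda_1$, where $\lambda_1$ is the least positive eigenvalue of $\De$. For $m\in\nn$ we also get
\[
\sum_{n\geq m}\|E_na\|_2\leq\Big(\sum_{n\geq m}n^{-2}\Big)^{1/2}\leq(2/m)^{1/2}.
\]

Put $a_m:=E_{<m}a\in\mc E\subseteq C^*(x)$. By Proposition \ref{prop:band}, $\|B(a_{m'})-B(a_m)\|\leq C_\varphi(2/m)^{1/2}$ whenever $m'\geq m$. For $f,g\in\mc E$, the vectors $e^{-it\De}f$ and $e^{-it\De}g$ stay in a bounded subset of a finite dimensional subspace of $M$. The functional $b\mapsto\inn{f,B(b)g}$ is thus $\|\cdot\|_2$-continuous on $M$. It follows that the norm limit of $B(a_{m'})$ is $B(a)$, and so
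\[
\|a-B(a_m)\|\leq\ep+C_\varphi(2/m)^{1/2}.
\]
For a large $m$, independent of $a$, the right hand side is less than $2\ep$. As $a$ varies, the operators $B(a_m)$ form a bounded subset of the finite dimensional space $B(E_{<m}L^2)$. The set in Theorem \ref{thm:rieffel} is therefore totally bounded.
\end{proof}

To prove the corollaries, it remains to verify that the resolvent is compact.

\begin{proof}[Proof of Corollary \ref{cor:C}]
We first check that $H\geq0$. The second derivative of $y\mapsto\tau(V(y))$ at $x$ is the quadratic form of the real symmetric operator
\[
(y_j)_j\longmapsto\Big(\sum_i\sum_{u,v}c_{j,ux_iv}\,uy_iv\Big)_j,\qquad\text{where }D_jV=\sum_wc_{j,w}w .
\]
Its complexification is thus positive on $L^2(M*L(\mathbb Z))^d$. Let $\sigma\in L(\mathbb Z)$ be a standard semicircular element, so that $p\ot q\mapsto q\sigma p$ is isometric on $L^2\ot L^2$. A cyclic gradient satisfies $c_{j,ux_iv}=c_{i,vx_ju}$, and hence this isometry intertwines $H$ with the displayed operator. Therefore $H\geq0$.

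Suppose now that the essential spectrum of $\De$ is non-empty, and let $\lambda$ be its least point. Choose unit vectors $f_n$ in the range of $E_{[\lambda-1/n,\lambda+1/n]}$ which tend weakly to zero. The vectors $u_n:=\pa f_n$ are bounded and weakly null. With $S:=(1+\De_1+\De_2)^{-1}$, Lemma \ref{lem:bochner}(iii) gives
\begin{equation}\label{eq:weyl}
\|u_n-S(\lambda+1-H)u_n\|\longrightarrow0 .
\end{equation}

Fix a free ultrafilter $\omega$ on $\nn$, and let $K$ be the orthogonal complement of $L^2$ in its ultrapower. Every bounded operator on $L^2$ acts on $K$, and the compact operators act as zero. In particular, $(1+\De)^{-1}\leq(\lambda+1)^{-1}$ on $K$. The operator $H$ is a norm limit of sums of elementary tensors. So is $S$, being a continuous function of $(1+\De_1)^{-1}$ and $(1+\De_2)^{-1}$. Thus the subspace $K\ot\cc^d\ot L^2$ of the ultrapower of $\mc H_1$ reduces both operators, and on this subspace
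\begin{equation}\label{eq:S}
0\leq S\leq(\lambda+1+\De_2)^{-1}\leq(\lambda+1)^{-1}.
\end{equation}
Let $u$ be the projection of $(u_n)_\omega$ onto this subspace, and put $y:=(\lambda+1-H)u$. By \eqref{eq:weyl} we have $u=Sy$, whence
\[
\inn{u,y}\leq(\lambda+1)\|u\|^2=(\lambda+1)\|Sy\|^2\leq\inn{Sy,y}=\inn{u,y}.
\]
Equality in the second inequality forces $Su=(\lambda+1)^{-1}u$. Now \eqref{eq:S} shows that $u\in\ker\De_2=K\ot\cc^d\ot\cc\Om$. Since the sequences $(R_{j,e}f_n)_n$ are weakly null, this means that
\[
\lim_{n\to\omega}\|R_{j,e}f_n\|_2=0\qquad\text{for all }j\text{ and all }e\perp\Om .
\]

By coassociativity, $R_{i,p}R_j=R_{i,R_j^*p}$ on $\Dom(\pa)$ for all $p\in\mc P$. Moreover, $R_j^*p\perp\Om$ because $R_j\Om=0$. Applying \eqref{eq:telescope} to the weakly null sequence $R_jf_n$, we thus get $\lim_{n\to\omega}\|R_jf_n\|_2=0$. The last display therefore holds for every $e\in L^2$. A second application of \eqref{eq:telescope} gives $\lim_{n\to\omega}\|f_n\|_2=0$, which is a contradiction. Hence $\De$ has compact resolvent, and Theorems \ref{thm:A} and \ref{thm:B} apply.
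\end{proof}

For the last corollary, write $\pa^x$ and $\pa^y$ for the closed difference quotients of the two tuples. Following \cite{Dab:SPDE}, we call $b\in W^*(y)$ a \emph{Lipschitz function of $y$} if $b\in\Dom(\pa^y)$ and each $\pa_i^yb$ belongs to $W^*(y)\bar\ot W^*(y)^{\mathrm{op}}$.

\begin{proof}[Proof of Corollary \ref{cor:D}]
The bounded elements of $\Dom(\pa^y)$ form an algebra on which $\pa^y$ is a derivation \cite{DL}. For a word $w$ in $x$ we therefore have
\[
\pa_i^yw=\sum_j\sum_{w=ux_jv}u\cdot(\pa_i^yx_j)\cdot v .
\]
The map $u\ot v\mapsto u\cdot(\pa_i^yx_j)\cdot v$ is right multiplication by an element of $W^*(y)\bar\ot W^*(y)^{\mathrm{op}}$, so it is bounded in the $L^2$-norm. Hence $\|\pa^yp\|\lesssim\|\pa^xp\|$ for all $p\in\mc P$. By closure, the unit ball of $\Dom(\pa^x)$ for the graph norm is bounded in $\Dom(\pa^y)$, and is thus relatively compact in $L^2$. The free Laplacian of $x$ therefore has compact resolvent, and Theorem \ref{thm:A} applies.
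\end{proof}

\begin{remark}\label{rem:critical}
Compactness of the resolvent is not automatic in Theorem \ref{thm:A}. Let $d=1$, and let $x$ have the law $d\mu(t)=\frac1{2\pi}t^2\sqrt{4-t^2}\,dt$ on $[-2,2]$. This is the well-known critical law of the potential $t^4/4-t^2$, with conjugate variable $x^3-2x$. For a smooth function $f$ we have
\[
\|\pa f\|^2=\iint\frac{|f(s)-f(t)|^2}{|s-t|^2}\,d\mu(s)\,d\mu(t).
\]
Take a non-zero $f\in C_c^\infty((1,2))$ and put $f_\ep(t):=f(t/\ep)$. Then $\|f_\ep\|_2^2$ is of order $\ep^3$ as $\ep\to0$. The square $|s|,|t|\leq4\ep$ contributes $O(\ep^4)$ to $\|\pa f_\ep\|^2$. Its complement contributes $O(\ep^3)$, because $\int t^{-2}\,d\mu(t)<\infty$. Choosing $\ep=2^{-n}$ and normalising, we obtain an orthonormal sequence which is bounded in $\Dom(\De^{1/2})$.
\end{remark}

\end{document}
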